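\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{A Short Proof of the Efficiency of Weighted-Average Power Tests
for Instrumental Variables Regression with Heteroskedastic and Autocorrelated
Errors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the efficiency theorem of Moreira and Moreira
(2015). The theorem concerns weighted-average power (WAP) tests in an
instrumental variable model with heteroskedastic and autocorrelated errors. It
states that, with strong instruments and local alternatives, the WAP similar
test and the WAP strongly unbiased (SU) test are asymptotically equivalent to
the likelihood ratio test.

The proof has two deterministic steps. One inequality gives the limits of both
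test statistics, and a sign argument gives the limits of all critical value
functions. Non-normal errors and an estimated variance are then handled by the
continuous mapping theorem.
\end{abstract}

\section{Introduction}

A test for the structural coefficient in an instrumental variable (IV) model
should have correct size when instruments are weak and lose no power when they
are strong. Moreira (2003) achieves the first goal by conditioning on a
sufficient statistic for the first-stage coefficients. With homoskedastic
errors, Andrews, Moreira, and Stock (2006) show that the resulting conditional
likelihood ratio (CLR) test also achieves the second. Andrews and Mikusheva
(2016) prove the corresponding result for a conditional quasi-likelihood ratio
test in moment condition models.

Moreira and Moreira (2015, 2019; hereinafter MM) allow heteroskedastic and
autocorrelated errors and maximize weighted-average power (WAP). The WAP similar
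test, also studied by Montiel Olea (2020), can be badly biased. MM therefore add
a strong unbiasedness (SU) requirement, which brings $k$ further multipliers
into the critical value function when there are $k$ instruments. Their main
asymptotic result, Theorem 3 in Section 6 of the 2015 paper, says that both
tests are asymptotically equivalent to the likelihood ratio (LR) test under
strong instruments and local alternatives. That theorem is the subject of this
paper.

MM's argument applies a Laplace approximation in the first-stage coefficients,
centered at their constrained maximum likelihood estimator, and then a second
one in the structural coefficient. It also approximates a weighted null density
and introduces a factor to balance the rates of numerator and
denominator.\footnote{This description follows Section 6 of the 2015 paper. Its
appendices were not available to us. No result of MM is used in our proofs.}

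We replace these steps with two observations. First, the statistic may be
divided by its own value at the origin, which cancels every rate, determinant,
and prior constant. In suitable coordinates the likelihood then obeys one global
bound, and this bound gives the limits of the WAP and LR statistics together. No
estimator has to be expanded or shown to be consistent. Second, the critical
value function is affine in the pivotal statistic, and the boundary conditions
force it to approach its target on two parallel hyperplanes. An affine function
is determined by its values there. This treats the similar, SU, and CLR tests at
once.

The tools are classical. Rescaling the parameter and dominating the integrand is
the usual route to the Bernstein--von Mises theorem (van der Vaart, 1998,
Chapter 10). Our sign argument is the one behind the generalized Neyman--Pearson
lemma (Lehmann and Romano, 2005, Section 3.6), and normalizing possibly unbounded
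multipliers is the Fritz John device from optimization. We have not seen them
combined in this way for WAP tests.

Section \ref{model} sets up the model and Section \ref{tests} defines the tests.
Section \ref{asy} states the theorem and the two lemmas behind it. Section
\ref{conc} concludes, and the appendix contains the proofs.

\section{The IV Model and Statistics}\label{model}

The $n\times2$ matrix of endogenous variables has reduced form
$Y=Z\pi a'+V$, where $a=(\beta,1)'$ and the $n\times k$ instrument matrix $Z$
has rank $k$. We test $H_0:\beta=\beta_0$ against $H_1:\beta\neq\beta_0$ at
level $\alpha\in(0,1)$. Let $\mu=(Z'Z)^{1/2}\pi$ and
\[
\overline R=\mathrm{vec}\big[(Z'Z)^{-1/2}Z'Y\big]=a\otimes\mu+e .
\]
The tests are derived as if $e\sim N(0,\Sigma)$ for a known positive definite
$\Sigma$. With $a_0=(\beta_0,1)'$, $b_0=(1,-\beta_0)'$, and $e_1=(1,0)'$, define
\begin{gather*}
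C=\big[(b_0'\otimes I_k)\Sigma(b_0\otimes I_k)\big]^{-1/2},\qquad
D=\big[(a_0'\otimes I_k)\Sigma^{-1}(a_0\otimes I_k)\big]^{1/2},\\
F=D^{-1}(a_0'\otimes I_k)\Sigma^{-1}(e_1\otimes I_k).
\end{gather*}
These matrices are continuous in $\Sigma$, and $C$ and $D$ are invertible.
MM's statistics are
\begin{equation}
S=C(b_0'\otimes I_k)\overline R\quad\text{and}\quad
T=D^{-1}(a_0'\otimes I_k)\Sigma^{-1}\overline R .
\end{equation}
They have means $(\beta-\beta_0)C\mu$ and $D\mu+(\beta-\beta_0)F\mu$. Their joint
variance is $I_{2k}$, because $b_0'a_0=0$. Their density is thus proportional to
$\exp(-Q/2)$, where
\begin{equation}\label{Q}
Q(\beta,\mu;s,t)=\|s-(\beta-\beta_0)C\mu\|^2+\|t-D\mu-(\beta-\beta_0)F\mu\|^2 .
\end{equation}

Let $N_X$ denote projection on the columns of $X$. The LR statistic is
\begin{equation}\label{LR}
LR(S,T)=\sup_\beta\big\|N_{\Sigma^{-1/2}(a\otimes I_k)}\Sigma^{-1/2}\overline R
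\big\|^2-T'T=S'S-\inf_{\beta,\mu}Q(\beta,\mu;S,T).
\end{equation}
The second equality holds because $(S,T)$ is an orthogonal transformation of
$\Sigma^{-1/2}\overline R$. The LR test rejects when $LR>c$, where $c$ is the
$1-\alpha$ quantile of $\chi^2_1$. The CLR test replaces $c$ by
$\kappa^{LR}(t)$, the $1-\alpha$ quantile of $LR(\xi,t)$. Here and below,
$\xi\sim N(0,I_k)$.

\section{Weighted-Average Power Tests}\label{tests}

Let $w_n(\beta,\pi)$ be a probability density on $\mathbb R^{k+1}$. It may depend
on $\Sigma$ and on $H=n^{-1}Z'Z$, as may the other functions defined in this
section. Up to a constant, the weighted-average density of $(S,T)$ is
\[
h_n(s,t)=\int\exp\big\{-\tfrac12Q\big(\beta,(nH)^{1/2}\pi;s,t\big)\big\}\,
w_n(\beta,\pi)\,d(\beta,\pi).
\]
We work with the statistic
\begin{equation}\label{W}
W_n(s,t)=e^{s's/2}\,\frac{h_n(s,t)}{h_n(0,t)} .
\end{equation}
It differs from MM's statistic by a positive factor that does not involve $s$.
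The critical value function absorbs this factor, so the tests are unchanged.

Each test $\phi_n(s,t)\in[0,1]$ equals one if $W_n(s,t)>\kappa_n(s,t)$ and zero
if $W_n(s,t)<\kappa_n(s,t)$, where
\[
\kappa_n(s,t)=\kappa_{0n}(t)+s'\kappa_{1n}(t).
\]
The \emph{WAP similar} test takes $\kappa_{1n}=0$ and chooses $\kappa_{0n}(t)$ so
that $E\phi_n(\xi,t)=\alpha$. The \emph{WAP-SU} test chooses both coefficients so
that $E\phi_n(\xi,t)=\alpha$ and $E[\phi_n(\xi,t)\xi]=0$.\footnote{Such
coefficients exist by the generalized Neyman--Pearson lemma (Lehmann and Romano,
2005, Theorem 3.6.1), because $(\alpha,0)$ is interior to the set of attainable
values of $(E\phi,E\phi\xi)$. Any measurable choice will do, as will any
treatment of ties that meets the constraints.} In either case,
\begin{equation}\label{BC}
E\phi_n(\xi,t)=\alpha\quad\text{and}\quad
E\big[\phi_n(\xi,t)\,\xi'\kappa_{1n}(t)\big]=0\quad\text{for every }t .
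\end{equation}
We use no other property of the critical value functions.

\section{Asymptotic Theory}\label{asy}

We now drop normality and use MM's assumptions for strong instruments and local
alternatives.

\medskip
\noindent\textbf{Assumption 1.} $\widehat D_Z=n^{-1}Z'Z\to_pD_Z$, which is
positive definite.

\medskip
\noindent\textbf{Assumption 2.} $n^{-1/2}\mathrm{vec}(Z'V)\to_dN(0,\Xi)$ with
$\Xi$ positive definite, and
$\widehat\Sigma_n\to_p\Sigma_\infty=(I_2\otimes D_Z^{-1/2})\,\Xi\,
(I_2\otimes D_Z^{-1/2})$.\footnote{MM use one symbol for $\Xi$ and
$\Sigma_\infty$. The matrix needed to standardize $\overline R$ is
$\Sigma_\infty$. A known variance is the case of nonrandom
$\widehat\Sigma_n$.}

\medskip
\noindent\textbf{Assumption SIV-LA.} The true parameters are
$\beta=\beta_0+B/\sqrt n$ and $\pi=\pi_0\neq0$, with $B$, $\pi_0$, and $k$ fixed.

\medskip
\noindent\textbf{Assumption 3.} For some $w_0\in(0,\infty)$,
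$w_n(\beta,\pi;\Sigma,H)\to w_0$ as
$(n,\beta,\pi,\Sigma,H)\to(\infty,\beta_0,\pi_0,\Sigma_\infty,D_Z)$ jointly.

\medskip
Assumption 3 holds for MM's weights: continuous densities with full support,
which may vary continuously with $\widehat D_Z$. Full support is understood as
positivity; see Comment 2 below. We impose no bound, smoothness, or tail
condition on the density away from $(\beta_0,\pi_0)$.

A hat denotes evaluation at $\Sigma=\widehat\Sigma_n$, $H=\widehat D_Z$, and the
resulting statistics $(\widehat S_n,\widehat T_n)$. From now on, $C$, $D$, and
$F$ without subscript or hat are evaluated at $\Sigma_\infty$, and
\[
m=D_Z^{1/2}\pi_0\neq0,\qquad u=Cm/\|Cm\| .
\]

\begin{theorem}[Moreira and Moreira]\label{main}
Under Assumptions 1--3 and SIV-LA, the following hold for both the WAP similar
test and the WAP-SU test:\\
\emph{(i)} $2\log\widehat W_n=\widehat{LR}+o_p(1)$ and
$\widehat{LR}\to_d\chi^2_1(B^2\|Cm\|^2)$;\\
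\emph{(ii)} $\widehat\kappa_n\to_pe^{c/2}$ and $\widehat\kappa^{LR}\to_pc$; and\\
\emph{(iii)} with probability tending to one, the WAP test reaches the same
decision as the LR and CLR tests.
\end{theorem}

\noindent\textbf{Comments: 1.} By (i) and (iii), the limiting rejection
probability is $P(\chi^2_1(B^2\|Cm\|^2)>c)$. This equals $\alpha$ under the null
and is the limit of MM's two-sided power envelope under local alternatives.

\textbf{2.} MM's approximation divides by the weight evaluated near
$(\beta_0,\pi_0)$, so positivity is implicit in their argument. It cannot be
dropped. The appendix gives a continuous density whose support is all of
$\mathbb R^{k+1}$, which vanishes at $\beta=\beta_0$, and for which the WAP
similar test is asymptotically one-sided.

\medskip
The theorem follows from two deterministic lemmas. Call a nonrandom sequence
$(t_n,\Sigma_n,H_n)$ \emph{regular} if $t_n/\sqrt n\to Dm$,
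$\Sigma_n\to\Sigma_\infty$, and $H_n\to D_Z$. Along such a sequence, all
functions are evaluated at $(\Sigma_n,H_n)$.

\begin{lemma}\label{stat}
Under Assumption 3, for every regular sequence and every $s_n\to s$,
\[
W_n(s_n,t_n)\to e^{(u's)^2/2}\quad\text{and}\quad LR(s_n,t_n)\to(u's)^2 .
\]
\end{lemma}

The limit $e^{(u'\xi)^2/2}$ has infinite mean, so one cannot simply pass to the
limit in the power maximization problem. The next lemma avoids this difficulty
by integrating only the critical value function. Write
$\phi^*(s)=1\{(u's)^2>c\}$.

\begin{lemma}\label{crit}
Let $G(s)=\psi(u's)$, where $\psi:\mathbb R\to\mathbb R$ is strictly convex and
$\psi(\pm\sqrt c)=0$. Let $G_n\to G$ pointwise, let $\ell_n$ be affine functions,
and let $\phi_n$ be tests that equal one on $\{G_n>\ell_n\}$ and zero on
$\{G_n<\ell_n\}$. If
\begin{equation}\label{orth}
E\big[(\phi^*(\xi)-\phi_n(\xi))\,\ell_n(\xi)\big]=0\quad\text{for all }n,
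\end{equation}
then the coefficients of $\ell_n$ converge to zero.
\end{lemma}

\section{Concluding Remarks}\label{conc}

The efficiency of WAP tests rests on a lower bound for the quadratic form $Q$ and
on the two scalar equations in (\ref{BC}). MM ask whether some of the $k$ SU
constraints could be dropped to save computing time. Local efficiency is no
obstacle. If $E[\phi_n(\xi,t)\,\xi'v]=0$ is imposed only for $v$ in a subspace,
which may depend on $t$, then $\kappa_{1n}(t)$ lies in that subspace. Hence
(\ref{BC}) still holds, and so does Theorem \ref{main}.

The theorem concerns a fixed $\pi_0\neq0$ and local alternatives. We have not
revisited MM's separate results on admissibility, weak instruments, or fixed
alternatives. Locally efficient tests can behave very differently in the last
two settings; see Moreira, Ridder, and Sharifvaghefi (2026).

\appendix
\section{Appendix: Proofs}

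\begin{proof}[\textbf{Proof of Lemma \ref{stat}}]
Let $C_n,D_n,F_n$ be the matrices at $\Sigma_n$, and let $\mu_n=D_n^{-1}t_n$, so
that $\mu_n/\sqrt n\to m$. Use the coordinates
$x=(r,y)\in\mathbb R\times\mathbb R^k$ given by
\[
\beta=\beta_0+r/\sqrt n,\qquad\mu=\mu_n+y,
\]
and put $p_n=(\beta-\beta_0)\mu=r(\mu_n+y)/\sqrt n$. At $(s_n,t_n)$, the form
(\ref{Q}) becomes
\[
Q_n(x)=\|s_n-C_np_n\|^2+\|F_np_n+D_ny\|^2 .
\]
Uniformly on compact sets, $p_n\to rm$, and so $Q_n$ converges to
\begin{align}
Q_\infty(x)&=\|s-rCm\|^2+\|rFm+Dy\|^2\notag\\
&=s's-(u's)^2+\big(u's-r\|Cm\|\big)^2+\|rFm+Dy\|^2 .\label{Qinf}
\end{align}

\emph{The bound.} There are $\delta,K>0$ such that, for large $n$ and all $x$,
\begin{equation}\label{bound}
Q_n(x)\geq\delta\min\{\|x\|^2,n\}-K .
\end{equation}
Indeed, $Q_n\geq\frac12\|(C_np_n,\,F_np_n+D_ny)\|^2-\|s_n\|^2$, and the
block-triangular maps $(p,y)\mapsto(C_np,\,F_np+D_ny)$ converge to an invertible
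map. It is therefore enough to bound $\|p_n\|^2+\|y\|^2$. Let
$\rho=\min\{1,\|m\|/3\}$ and take $n$ so large that $\|\mu_n\|\geq2\rho\sqrt n$.
Either $\|y\|>\rho\sqrt n$, or else $\|p_n\|\geq\rho|r|$. In both cases
$\|p_n\|^2+\|y\|^2\geq\rho^2\min\{\|x\|^2,n\}$, which proves (\ref{bound}).

\emph{The LR statistic.} The values $Q_n(0)=\|s_n\|^2$ are bounded. By
(\ref{bound}), the infimum of $Q_n$ is, for large $n$, an infimum over a fixed
ball, which we may take to contain the minimizer of $Q_\infty$. Hence
$\inf Q_n\to\min Q_\infty=s's-(u's)^2$. The claim follows from (\ref{LR}).

\emph{The WAP statistic.} Let $\omega_n(x)$ be the value of $w_n$ at
\[
(\beta,\pi)=\big(\beta_0+r/\sqrt n,\;H_n^{-1/2}(\mu_n+y)/\sqrt n\big).
\]
This change of variables has constant Jacobian $J_n=n^{-(k+1)/2}|H_n|^{-1/2}$, so
\[
h_n(s_n,t_n)/J_n=\int e^{-Q_n/2}\,\omega_n\,dx\quad\text{and}\quad
\int\omega_n\,dx=1/J_n .
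\]
Since $H_n^{-1/2}\mu_n/\sqrt n\to\pi_0$, Assumption 3 gives $\omega_n(x)\to w_0$
for each $x$. It also gives an $\varepsilon\in(0,1)$ such that $\omega_n\leq2w_0$
on $\{\|x\|\leq\varepsilon\sqrt n\}$ for large $n$. By (\ref{bound}), the
integral outside this ball is at most
$e^{(K-\delta\varepsilon^2n)/2}/J_n\to0$, and the integrand inside it is at most
$2w_0e^{(K-\delta\|x\|^2)/2}$. Dominated convergence yields
\[
h_n(s_n,t_n)/J_n\to w_0\int e^{-Q_\infty/2}\,dx=A\,e^{-s's/2+(u's)^2/2}.
\]
The equality follows from (\ref{Qinf}) by integrating over $y$ and then over $r$;
the constant $A>0$ does not depend on $s$. Dividing by the same limit for
$s_n=0$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{crit}}]
Suppose not, and let $|\ell_n|$ be the norm of the coefficient vector. Along a
subsequence, $1/|\ell_n|\to\lambda\in[0,\infty)$ and $\ell_n/|\ell_n|\to\ell$, a
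nonzero affine function.

The zeros of $\lambda G-\ell$ form a null set. This is clear if $\lambda=0$. If
$\lambda>0$, strict convexity allows at most two zeros on each line parallel to
$u$. Therefore $\phi_n\to\phi=1\{\lambda G>\ell\}$ almost everywhere. Dividing
(\ref{orth}) by $|\ell_n|$ and using dominated convergence,
\[
E\big[(\phi^*(\xi)-\phi(\xi))\,\ell(\xi)\big]=0 .
\]
Because $\phi^*=1\{G>0\}$, the integrand is nonnegative. Where $\phi^*>\phi$ we
have $\ell\geq\lambda G\geq0$, and where $\phi^*<\phi$ we have
$\ell<\lambda G\leq0$. Since $\ell\neq0$ almost everywhere, $\phi=\phi^*$ almost
everywhere.

The continuous function $\lambda G-\ell$ is thus nonnegative outside the slab
$\{|u's|\leq\sqrt c\}$ and nonpositive inside it. So it vanishes on the two
hyperplanes $u's=\pm\sqrt c$. As $G$ vanishes there, so does $\ell$. An affine
function that vanishes on two distinct parallel hyperplanes is zero, a
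contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix a regular sequence, and set
\[
G_n=W_n(\cdot,t_n)-e^{c/2},\qquad\ell_n=\kappa_n(\cdot,t_n)-e^{c/2},\qquad
\psi(z)=e^{z^2/2}-e^{c/2}.
\]
Lemma \ref{stat} gives $G_n\to G$. The test $\phi^*$ is even and
$E\phi^*(\xi)=\alpha$, so it satisfies both equations in (\ref{BC}), as does
$\phi_n(\cdot,t_n)$. Subtracting gives (\ref{orth}). By Lemma \ref{crit},
$\kappa_{0n}(t_n)\to e^{c/2}$ and $\kappa_{1n}(t_n)\to0$. The same argument with
$G_n=LR(\cdot,t_n)-c$ and $\psi(z)=z^2-c$, randomizing on ties to obtain level
$\alpha$, gives $\kappa^{LR}(t_n)\to c$. Thus, for every regular sequence and
every $s_n\to s$,
\begin{equation}\label{det}
\big(W_n,\,LR,\,\kappa_n,\,\kappa^{LR}\big)(s_n,t_n)\to
\big(e^{(u's)^2/2},\,(u's)^2,\,e^{c/2},\,c\big).
\end{equation}

In the sample, $\overline R=a\otimes(n\widehat D_Z)^{1/2}\pi_0+e$ with
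$b_0'a=B/\sqrt n$ and $e\to_dN(0,\Sigma_\infty)$. By Slutsky's theorem,
\[
X_n=\big(\widehat S_n,\,\widehat T_n/\sqrt n,\,\widehat\Sigma_n,\,\widehat D_Z\big)
\to_d X=\big(S_\infty,\,Dm,\,\Sigma_\infty,\,D_Z\big),\qquad
S_\infty\sim N(BCm,I_k).
\]
We use the extended continuous mapping theorem (van der Vaart, 1998, Theorem
18.11): if $X_n\to_dX$, $X$ takes values in a set $\mathcal X$, $g$ is
measurable, and $g_n(x_n)\to g(x)$ whenever $x_n\to x\in\mathcal X$, then
$g_n(X_n)\to_dg(X)$. With
$\mathcal X=\mathbb R^k\times\{(Dm,\Sigma_\infty,D_Z)\}$, the last hypothesis is
(\ref{det}). Hence
\[
\big(\widehat W_n,\,\widehat{LR},\,\widehat\kappa_n,\,\widehat\kappa^{LR}\big)
\to_d\big(e^{L/2},\,L,\,e^{c/2},\,c\big),\qquad
L=(u'S_\infty)^2\sim\chi^2_1(B^2\|Cm\|^2).
\]
This proves (i) and (ii). Since $P(L=c)=0$, the limit of
$(\widehat W_n-\widehat\kappa_n,\ \widehat{LR}-c,\
\widehat{LR}-\widehat\kappa^{LR})$ lies almost surely in the open set where all
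three coordinates have the same strict sign. The portmanteau theorem gives (iii).
\end{proof}

\begin{proof}[\textbf{Example for Comment 2}]
With $\Delta=\beta-\beta_0$, let $w$ be proportional to
$(\Delta_+^2+\Delta_-^4)\exp(-\Delta^2-\|\pi\|^2)$. Repeat the proof of Lemma
\ref{stat} with $n\omega_n$ in place of $\omega_n$. This function converges to a
positive multiple of $r_+^2$ and is bounded by a multiple of $r^2$ on the ball.
The integral outside the ball still tends to zero. Hence
$W_n(s_n,t_n)\to f(u's)/f(0)$, where
\[
f(z)=\int_0^\infty r^2\exp\big(rz\|Cm\|-r^2\|Cm\|^2/2\big)\,dr .
\]
Because $f$ is continuous and strictly increasing, the conditional quantile of
$W_n$ converges to $f(z_{1-\alpha})/f(0)$, where $z_{1-\alpha}$ is the standard
normal quantile. By the extended continuous mapping theorem, the WAP similar test
is asymptotically equivalent to the one-sided test that rejects when
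$u'\widehat S_n>z_{1-\alpha}$.
\end{proof}

\end{document}
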